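\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\title{A short proof of strong log-convexity of genus sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $a_h(G)$ count the $2$-cell embeddings of a graph $G$ in the orientable surface of genus $h$. Gross, Robbins, and Tucker conjectured in 1989 that these numbers always form a log-concave sequence. Mohar refuted this by constructing, for all $g$ and $k$, a $4$-connected graph of genus $g$ whose terms $a_{g+1},a_{g+3},\dots,a_{g+2k-1}$ are strictly log-convex. We give a short elementary proof of a stronger statement: all of $a_{g+1},a_{g+2},\dots,a_{g+k}$ can be strictly log-convex. The proof uses neither face-width nor homotopy. Its main step is an inspection of the possible rotations at a vertex of degree four.
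\end{abstract}

\section{Introduction}

A connected graph $G$ has finitely many $2$-cell embeddings in orientable surfaces, one for each rotation system. If $a_h=a_h(G)$ of them have genus $h$, then $(a_h)_{h\ge0}$ is called the \emph{genus sequence} of $G$. Its systematic study goes back to Gross and Furst \cite{GF}, and it is closely tied to the enumeration of maps \cite{LZ}. Early computations, for closed-end ladders \cite{FGS} and for bouquets of loops \cite{GRT}, suggested a general law.

\begin{conjecture}[Gross, Robbins, and Tucker \cite{GRT}]
For every graph and every $h\ge1$ we have $a_h^2\ge a_{h-1}a_{h+1}$.
\end{conjecture}

The inequality was verified for many further families (see, e.g., \cite{GMTW}) before Mohar showed in 2024 that it can fail many times in a single graph.

\begin{theorem}[Mohar {\cite[Theorem 3]{Mo}}]\label{thm:mohar}
For all $g\ge0$ and $k\ge2$, some $4$-connected graph of genus $g$ satisfies $a_h^2<a_{h-1}a_{h+1}$ for $h=g+1,g+3,\dots,g+2k-1$.
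\end{theorem}

Mohar also sketched a variant that gives $k$ consecutive failures further along the sequence \cite[Theorem 9]{Mo}. Recently Chen and Yang \cite{CY} derived other counterexamples from an exact formula. Their graphs are outerplanar and the failure is exhibited at one term, so they do not yield Theorem~\ref{thm:mohar}.

In this note we prove Theorem~\ref{thm:main}, which contains both of Mohar's results. The mechanism is his. A long triangulated strip (a \emph{connector} in \cite{Mo}) has exponentially many embeddings once it is given a tube of its own, and $j+1$ parallel strips can all be given tubes at the price of only $j$ handles. Varying the numbers and lengths of the strips, and listing a few exceptional vertices at polynomial cost, are also ideas from \cite{Mo}. Exponentially many re-embeddings of $3$-connected planar graphs appear earlier in work of Enami \cite{En}.

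What is new is the upper bound on the number of embeddings, which is the hard part. In \cite{Mo} the strips are attached to large, specially built near-triangulations. These are controlled by a theorem of Robertson and Vitray \cite{RV} on face-width and by sparse families of peripheral cycles, and the strips are then analyzed through homotopy classes of disjoint cycles. None of this turns out to be needed. Outside the strips our graphs have bounded size, so the rotations there may be arbitrary. Inside a strip, one local observation (Lemma~\ref{lem:local}) shows that almost every vertex carries at most one bit of information.

Graphs are simple, and surfaces are closed, connected and oriented. We identify $2$-cell embeddings with rotation systems and refer to \cite{MT} for the basic notions. Beyond these we quote only Ringel's formula \cite{Ri}: for $p,q\ge2$, the genus of $K_{p,q}$ is $\lceil (p-2)(q-2)/4\rceil$. It serves merely to supply one graph of each genus.

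\section{All initial terms can be log-convex}

A term $a_h$ is \emph{strictly log-convex} if $a_h^2<a_{h-1}a_{h+1}$, and \emph{strictly log-concave} if $a_h^2>a_{h-1}a_{h+1}$. Theorem~\ref{thm:mohar} follows from the next statement, applied with $2k-1$ in place of $k$.

\begin{theorem}\label{thm:main}
For all $g\ge0$ and $k\ge1$, there is a $4$-connected graph of genus $g$ for which each of the terms $a_{g+1},a_{g+2},\dots,a_{g+k}$ is strictly log-convex.
\end{theorem}

We begin with two standard facts. If $\Pi$ is a rotation system of a graph and $H$ is a connected subgraph, let $\gamma_\Pi(H)$ be the genus of the rotation system that $\Pi$ induces on $H$. A \emph{drawing} in a surface has no edge crossings, but its faces need not be disks.

\begin{lemma}\label{lem:sum}
If a graph is drawn with rotation system $\Pi$ in a surface of genus $h$, and $H_1,\dots,H_m$ are disjoint connected subgraphs, then $\sum_i\gamma_\Pi(H_i)\le h$.
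\end{lemma}

\begin{proof}
A thin neighborhood of $H_i$ has genus $\gamma_\Pi(H_i)$, so it contains that many disjoint simple closed curves whose union does not separate it. The neighborhoods are disjoint. Hence all these curves together do not separate the surface, and there are at most $h$ of them.
\end{proof}

Two cycles \emph{cross} if they have exactly one common vertex and their edges alternate in the rotation at that vertex.

\begin{lemma}\label{lem:cross}
Let $\Pi$ be a rotation system of a connected graph $G$ in which cycles $C$ and $D$ cross. Then $\gamma_\Pi(G)\ge1$, and $\gamma_\Pi(H)\le\gamma_\Pi(G)-1$ for every connected subgraph $H$ disjoint from $C$.
\end{lemma}

\begin{proof}
The cycle $D$ leads from one side of $C$ to the other, so $C$ does not separate the surface. Cut along $C$ and cap the two holes. This gives a surface of genus $\gamma_\Pi(G)-1$ in which $H$ is still drawn, and Lemma~\ref{lem:sum} applies.
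\end{proof}

A \emph{strip of length $\ell$} has vertices $v_1,\dots,v_\ell$ and all edges $v_iv_{i+1}$ and $v_iv_{i+2}$; see Figure~\ref{fig:strip}. The paths $v_1v_3v_5\dots$ and $v_2v_4v_6\dots$ are its \emph{rails}. The edges $v_1v_2$ and $v_{\ell-1}v_\ell$ are its \emph{end edges}, and the other edges $v_iv_{i+1}$ are \emph{rungs}. The vertices $v_3,\dots,v_{\ell-2}$ are \emph{interior}; they will never have neighbors outside the strip. The vertices $v_4,\dots,v_{\ell-3}$, whose two rungs both lead to interior vertices, are \emph{deep}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \i in {1,3,5,7,9}
  \node[circle,fill,inner sep=1.6pt,label=below:{$v_{\i}$}] (v\i) at (\i,0) {};
\foreach \i in {2,4,6,8,10}
  \node[circle,fill,inner sep=1.6pt,label=above:{$v_{\i}$}] (v\i) at (\i,1.2) {};
\draw[very thick] (v1)--(v3)--(v5)--(v7)--(v9);
\draw[very thick] (v2)--(v4)--(v6)--(v8)--(v10);
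\draw (v2)--(v3)--(v4)--(v5)--(v6)--(v7)--(v8)--(v9);
\draw[dashed] (v1)--(v2);
\draw[dashed] (v9)--(v10);
\end{tikzpicture}
\caption{A strip of length $10$, with thick rails and dashed end edges.}
\label{fig:strip}
\end{figure}

Given a rotation system $\Pi$, call a deep vertex $v_i$ a \emph{switch} if $v_{i-2}$ and $v_{i+2}$ are opposite in the rotation at $v_i$, that is, if the two rungs at $v_i$ leave its rail on different sides. Call a deep vertex $v_i$ \emph{bad} if $\gamma_\Pi(W_i)\ge1$, where $W_i$ is the subgraph induced by $v_{i-2},\dots,v_{i+2}$.

\begin{lemma}\label{lem:local}
If a deep vertex $v_i$ is not bad, then its rotation is determined by the rotation at $v_{i-1}$ and by whether $v_i$ is a switch.
\end{lemma}

\begin{proof}
Write $x,y,z,w$ for $v_{i-2},v_{i-1},v_{i+1},v_{i+2}$. The three paths $yxv_i$, $yv_i$, $yzv_i$ lie in $W_i$, which is embedded in the sphere. They therefore appear in reverse cyclic orders at their two ends. So the rotation at $y$ determines the cyclic order of $x,y,z$ around $v_i$. If this order is $(x,y,z)$, then the rotation at $v_i$ is one of
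\[
  (x,w,y,z),\qquad (x,y,w,z),\qquad (x,y,z,w).
\]
In the first case the triangles $v_ixy$ and $v_izw$ of $W_i$ cross, which Lemma~\ref{lem:cross} forbids. In the second case $v_i$ is a switch, and in the third it is not. For the order $(x,z,y)$, reverse all three rotations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $t=k+1$. Let $n$ be a large integer and let $L=t^2n$. Constants implied by the $O$-notation depend only on $g$ and $k$.

For $m\ge4$, the \emph{antiprism} $A_m$ is the square of the cycle of length $2m$. It is $4$-connected, and it can be drawn in an annulus bounded by two disjoint $m$-cycles. Let $B_0$ be a $4$-connected graph of genus $g$, embedded in the surface of genus $g$ with a face $F$ bounded by a $4$-cycle. For $g=0$ take $A_4$. For $g\ge1$ take $K_{4,2g+2}$: it has genus $g$ by Ringel's formula, and Euler's formula gives $4g+4$ faces for its $8g+8$ edges, so all faces are quadrilaterals.

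Inside $F$ draw concentric copies $B_1,\dots,B_t$ of $A_{2t+2}$, numbered from the outside in. For $1\le j\le t$, each of the two cycles bounding the empty annulus between $B_{j-1}$ and $B_j$ contains $j+1$ disjoint edges. Using them as end edges, draw $j+1$ disjoint strips across this annulus:
\[
  j \text{ strips of length } L, \qquad\text{and one \emph{special} strip of length } j^2n\le L.
\]
These strips form the $j$th \emph{bundle}. Let $G$ be the resulting graph. Its strips are pairwise disjoint, and there are $O(1)$ of them. It has genus $g$, because it contains $B_0$ and is drawn in the same surface.

To see that $G$ is $4$-connected, delete at most three vertices. Each $B_j$ stays connected. At least four disjoint rails join $B_{j-1}$ to $B_j$, and one of them survives. Finally, an interior vertex $v_i$ of a strip is joined to the end edges by the four paths $v_iv_{i\pm2}v_{i\pm4}\dots$ and $v_iv_{i\pm1}v_{i\pm3}\dots$, which share only $v_i$. If $v_i$ survives, then so does one of these paths.

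For $0\le r\le t$, define
\[
  f(r)=rL+r^2n \qquad\text{and}\qquad b_r=a_g(G)+\dots+a_{g+r}(G).
\]
Thus $b_r$ counts the rotation systems of genus at most $g+r$, and for $r\ge1$ the number $f(r)$ is the total length of the $r$th bundle. We will show that $b_r$ equals $2^{f(r)}$ up to a factor polynomial in $n$. The lower bound comes first.

\begin{claim}\label{cl:lower}
$b_r\ge 2^{f(r)-4(r+1)}$.
\end{claim}

\begin{proof}
This is clear for $r=0$. For $r\ge1$, delete the interior vertices of the strips of the $r$th bundle. Two components remain, and the inner one lies in a disk; move it to a separate sphere. For each of the $r+1$ strips, cut a small hole beside each end edge, with the ends of that edge on its boundary, and join the two holes by a tube, respecting orientations. The first tube connects the two surfaces and the other $r$ add handles, so the new surface has genus $g+r$.

Draw the rails of each strip along its tube, dividing the tube into two rectangles. Each rung can be drawn across either rectangle, independently of the others, since the rungs meet both rails in monotone order. For $3\le i\le\ell-2$, the choice made for $v_iv_{i+1}$ can be read from the cyclic order of $v_{i-2},v_{i+1},v_{i+2}$ around $v_i$. A strip of length $\ell$ thus contributes a factor of at least $2^{\ell-4}$ to the number of rotation systems obtained. All of them have genus at most $g+r$ by Lemma~\ref{lem:sum}.
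\end{proof}

For the upper bound, call a strip \emph{active} if it contains a switch.

\begin{claim}\label{cl:active}
If $\gamma_\Pi(G)\le g+r$, then the active strips have total length at most $f(r)$.
\end{claim}

\begin{proof}
Let $J$ be the set of those $j$ for which the whole $j$th bundle is active. Let $S_1,\dots,S_s$ be all the active strips except the special strips of the bundles in $J$. Put $G_0=G$, and obtain $G_p$ from $G_{p-1}$ by deleting the interior vertices of $S_p$. Every bundle keeps at least one strip, so every $G_p$ is connected.

Let $v_i$ be a switch in $S_p$. The rail through $v_i$, together with a path in $G_p$ between its ends, is a cycle of $G_{p-1}$ that crosses the triangle $v_{i-1}v_iv_{i+1}$. This triangle is disjoint from $G_p$, because $v_i$ is deep. By Lemma~\ref{lem:cross}, $\gamma_\Pi(G_p)\le\gamma_\Pi(G_{p-1})-1$. Since $G_s$ contains $B_0$, we get $g\le\gamma_\Pi(G_s)\le g+r-s$, and so $s\le r$.

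The list $S_1,\dots,S_s$ includes $j$ strips of the $j$th bundle for each $j\in J$, so $\sum_{j\in J}j\le r$. The total length of the active strips is therefore at most
\begin{equation}\label{eq:length}
  sL+n\sum_{j\in J}j^2\ \le\ rL+nr^2. \qedhere
\end{equation}
\end{proof}

\begin{claim}\label{cl:upper}
$b_r\le n^{O(1)}\,2^{f(r)}$.
\end{claim}

\begin{proof}
Let $\gamma_\Pi(G)\le g+r$. Applying Lemma~\ref{lem:local} along each strip in order of increasing index, we can recover $\Pi$ from the following data.
\begin{itemize}
\item[(a)] \emph{The rotations at the vertices of $G$ that are not deep.} There are $O(1)$ such vertices, each of degree $O(1)$. This gives $O(1)$ possibilities.
\item[(b)] \emph{The bad vertices and their rotations.} Deep vertices $v_i$ whose indices agree modulo $5$ have disjoint subgraphs $W_i$. By Lemma~\ref{lem:sum}, at most $5(g+r)$ of the $O(n)$ deep vertices are bad. This gives $n^{O(1)}$ possibilities.
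\item[(c)] \emph{The set of switches.} There are $O(1)$ choices for the set of active strips, and then at most $2^{f(r)}$ choices for a set of their vertices, by Claim~\ref{cl:active}.\qedhere
\end{itemize}
\end{proof}

Since $f(r)-f(r-1)\ge n$, Claims~\ref{cl:lower} and~\ref{cl:upper} give $b_{r-1}\le b_r/2$ for $1\le r\le t$ when $n$ is large. Hence $b_r/2\le a_{g+r}\le b_r$, and
\begin{equation}\label{eq:rate}
  \log_2 a_{g+r}=f(r)+O(\log n)\qquad(0\le r\le t).
\end{equation}
For $1\le r\le k$ it follows that
\[
  \log_2\frac{a_{g+r-1}\,a_{g+r+1}}{a_{g+r}^2}=f(r-1)-2f(r)+f(r+1)+O(\log n)=2n+O(\log n),
\]
which is positive for large $n$.
\end{proof}

\section{Log-convex and log-concave terms in any order}

Changing only the lengths of the strips, we can prescribe the behavior of each of the terms $a_{g+2},\dots,a_{g+k}$.

\begin{theorem}\label{thm:pattern}
Let $g\ge0$, $k\ge1$ and $I\subseteq\{2,\dots,k\}$. There is a $4$-connected graph of genus $g$ such that, for $1\le r\le k$, the term $a_{g+r}$ is strictly log-concave if $r\in I$ and strictly log-convex otherwise.
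\end{theorem}

\begin{proof}
Again put $t=k+1$. Let $0=\varphi(0)<\varphi(1)<\dots<\varphi(t)$ be integers with $\varphi(i)+\varphi(j)\le\varphi(i+j)$ whenever $i+j\le t$. Give the $j$th special strip length $\varphi(j)n$, and put $L=\varphi(t)n$ and $f(r)=rL+\varphi(r)n$. Then \eqref{eq:length} holds with $\varphi$ in place of the squares, and the rest of the proof of \eqref{eq:rate} is unchanged.

It remains to choose the increments $\delta_r=\varphi(r)-\varphi(r-1)$. Let $\delta_1=1$ and $\delta_2=2t^2$. For $2\le r\le k$, let $\delta_{r+1}=\delta_r-1$ if $r\in I$, and $\delta_{r+1}=\delta_r+1$ otherwise. All increments but the first are within $t$ of $2t^2$. So for $i,j\ge1$ with $i+j\le t$ we have
\[
  \varphi(i+j)-\varphi(i)\ \ge\ j(2t^2-t)\ \ge\ 1+(j-1)(2t^2+t)\ \ge\ \varphi(j),
\]
as required. By \eqref{eq:rate}, the binary logarithm of $a_{g+r-1}a_{g+r+1}/a_{g+r}^2$ is $(\delta_{r+1}-\delta_r)n+O(\log n)$, which has the desired sign for large $n$.
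\end{proof}

\section{In conclusion}

By \eqref{eq:rate}, the terms that we control are increasing, and our embeddings of genus $g$ have long faces. The examples therefore leave untouched the two conjectures with which \cite{Mo} ends: that every genus sequence is unimodal, and that it is log-concave for graphs that triangulate a surface.

The construction cannot go beyond connectivity four, since any stretch of a strip is cut off by two vertices at each end. We do not know whether this limit belongs to the problem or only to the method.

\begin{question}
Does Theorem~\ref{thm:main} hold for $5$-connected graphs?
\end{question}

\end{document}
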